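\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{case}{Case}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\newcommand{\chon}{\ch_{\mathrm{on\text{-}line}}}
\newcommand{\chfree}{\ch_{\mathrm{free}}}

\begin{document}

\title{On-line Colorings of Intersections of Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is about coloring a matroid, or several matroids at once, from lists which an opponent reveals during the play. A graph of maximum degree $\Delta$ is easy to color in this situation, since whatever was done before, at most $\Delta$ colors are unavailable for a vertex. We show that every matroid with chromatic number $k$ can be made to behave like a graph with $\Delta=k-1$.\bigskip

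A coloring of a matroid $M$ is proper if its color classes are independent. The chromatic number $\chi(M)$ was determined by Edmonds \cite{Ed65}, and Seymour \cite{Se98} proved that any lists of size $\chi(M)$ suffice for a proper coloring. Lasoń and Lubawski \cite{LaLu17} extended this to the on-line game of Schauz \cite{Sc09}. In that game the lists are revealed color by color. All elements which may get a given color are shown together, and the color never comes back. As far as we know, it was open whether Seymour's theorem survives other orders, even the natural one in which elements arrive one by one with their lists.

For an intersection of matroids $M_1,\dots,M_m$ the classes have to be independent in all of them. Aharoni and Berger \cite{AhBe06} proved that for two matroids twice the larger chromatic number is enough. Berger and Guo \cite{BeGu25} improved it to $\chi(M_1)+\chi(M_2)$, also for lists. For $m$ matroids Aharoni, Berger, Guo and Kotlar \cite{AhBeGuKo25} obtained the list bound $(2m-1)\max_i\chi(M_i)$. Algorithms were given in \cite{ArMoPrZl25,ArMoPrSwZl26,Tensor26}. Very recently Aharoni, Berger, Joó, Kotlar and Ziv \cite{AhBeJoKoZi26} reached the `greedy' bound
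\begin{equation}
1+(\chi(M_1)-1)+\dots+(\chi(M_m)-1),\tag{$\star$}
\end{equation}
and a polynomial algorithm achieving $(\star)$ for lists appeared in \cite{List26}. These are results about lists known in advance.\bigskip

We solve the on-line problem for any number of arbitrary matroids and for any order of revealing. Suppose that the opponent adds one color to one list at a time, and that each offer has to be accepted or refused on the spot. Then lists of size $(\star)$ still suffice (Corollary \ref{CorollaryGreedy}). This is optimal for every $m$ and all values of the chromatic numbers (Theorem \ref{TheoremLowerBound}). For $m=1$ it strengthens the equalities of Seymour and of Lasoń and Lubawski.

The bound comes from our main result, Theorem \ref{TheoremForbidding}, which concerns a single matroid. It asserts that we can forbid colors adaptively, never more than $\chi(M)-1$ at an uncolored element, so that \emph{every} way of continuing with the remaining colors is proper. No fixed reduction to a partition matroid can do this, even up to a constant factor \cite{AbKaKlOv23,LeMoPr22}. The theorem also allows weights and lists of varying size.

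When colors are revealed in order we give a second strategy, which runs in polynomial time (Theorem \ref{TheoremEfficient}). We end with off-line consequences, among them a correspondence version of $(\star)$ (Corollary \ref{CorollaryCorrespondence}). We do not improve the bound $(\star)$ for ordinary or list colorings. In particular the conjecture that two matroids need at most $\max_i\chi(M_i)+1$ colors \cite{AhBe06,AhBeZi12} is not settled here.

\section{Definitions and Terminology}

In this Section we fix notation and describe the two operations used by our strategies. Its content is standard (cf. \cite{Ox92}).

Matroids live on a finite ground set $E$, and are often identified with their rank functions. Matroids which we color are loopless, while auxiliary ones may have loops. We write $e$ for the set $\{e\}$. For $w:E\rightarrow\N$ and $A\subset E$ we put $w(A)=\sum_{e\in A}w(e)$.

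Colors are positive integers. A \emph{$w$-coloring} gives $w(e)$ distinct colors to each element $e$. It is \emph{proper} for $M_1\cap\dots\cap M_m$ if the elements having any fixed color form a set independent in each $M_i$. When $w$ is not mentioned, $w\equiv 1$. The list chromatic number is denoted by $\ch$.

\begin{definition}\emph{(Refinement)}
Let $g:\mathcal{P}(E)\rightarrow\Z$ satisfy $g(\emptyset)=0$, and let $X\subset E$. The \emph{refinement of $g$ along $X$} is the function
$$g^X(A)=g(A\cap X)+g(A\cup X)-g(X).$$
\end{definition}

If $r$ is the rank function of $M$, then $r^X$ is the rank function of the direct sum of $M\vert_X$ and $M/X$. The name is taken from \cite{LiOlSwZe20}.

\begin{definition}\emph{(Contraction)}
For a rank function $r$ and $e\in E$ let
$$(r/e)(A)=r(A\cup e)-r(e).$$
\end{definition}

This is the usual contraction, except that $e$ stays in the ground set as a loop.

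\begin{definition}\emph{(Quotient)}
A rank function $q$ is a \emph{quotient} of a rank function $r$ if $r-q$ is nondecreasing with respect to inclusion. In particular $q\leq r$.
\end{definition}

\begin{lemma}\label{LemmaOperations}
Let $q,r$ be rank functions, $X\subset E$ and $e\in E$. The following hold:
\begin{enumerate}
\item the map $g\mapsto g^X$ is linear, and it fixes every function $A\mapsto w(A)$,
\item for every $A\subset E\setminus e$ there is $A'\subset E\setminus e$ such that for all $g$
$$g^X(A\cup e)-g^X(A)=g(A'\cup e)-g(A'),$$
\item $r^X\leq r$ and $r/e\leq r$, and if $e\notin X$, then $r^X(e)=r(X\cup e)-r(X)$,
\item if $q$ is a quotient of $r$, then $q^X$ is a quotient of $r^X$, and $q/e$ is a quotient of $r$,
\item if $r(e)=1$ and $J$ is independent for $r/e$, then $J\cup e$ is independent for $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(1)$ is immediate. In $(2)$ take $A'=A\cap X$ when $e\in X$, and $A'=A\cup X$ otherwise. The inequalities in $(3)$ are instances of submodularity, and the equality is the definition. The first half of $(4)$ follows from $(2)$ applied to $g=r-q$. For the second half notice that $q(A\cup e)-q(A)$ is nonincreasing in $A$, so $q-q/e$ is nondecreasing. Finally, in $(5)$ we have $r(J\cup e)=\vert J\vert+1$.
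\end{proof}

The next theorem is needed only in Section \ref{SectionInOrder}.

\begin{theorem}[Edmonds, Nash-Williams, cf. {\cite[Chapter 42]{Sch03}}]\emph{(Matroid Union Theorem)}\label{TheoremUnion}
Let $r_1,\dots,r_k$ be rank functions on $E$, and let $U\subset E$. Then $U$ is a union of sets $U_1,\dots,U_k$ with $U_j$ independent for $r_j$ if and only if $r_1(A)+\dots+r_k(A)\geq\vert A\vert$ for all $A\subset U$. Given independence oracles, one can find in polynomial time either such sets or a set $A$ violating the inequality.
\end{theorem}

\section{Forbidding Colors}\label{SectionForbidding}

In this Section we consider a game in which Bob does all the coloring, and Alice may only restrict his choice. Let $M$ be a matroid and let $w,\ell:E\rightarrow\N$. At any moment $I_c$ denotes the set of elements which have color $c$. The \emph{demand} $u(e)$ is $w(e)$ minus the number of colors that $e$ already has.

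Alice keeps for each element $e$ a set $F(e)$ of \emph{forbidden} colors. Before each move of Bob she may enlarge these sets, but she never removes a color from them. Then Bob picks any element $e$ with $u(e)\geq 1$ and gives it any color outside $F(e)$.

\begin{definition}\emph{(Control)}
Alice \emph{controls} $M$ with parameters $w,\ell$ if she has a strategy which keeps all sets $I_c$ independent in $M$, and guarantees that after each of her turns:
\begin{enumerate}
\item $F(e)$ contains all colors of $e$,
\item $\vert F(e)\vert\leq\ell(e)-u(e)$ for every $e$ with $u(e)\geq 1$.
\end{enumerate}
\end{definition}

For a partition matroid it is enough to forbid the colors which would close a circuit. In general this is not so.

\begin{example}
Take a graph consisting of an edge $e$ and $n$ disjoint paths of length two joining its ends. It is a union of two stars, so its graphic matroid has chromatic number $2$. If Alice forbids only illegal colors, then Bob colors the $i$-th path with color $i$, and $n$ colors become illegal for $e$.
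\end{example}

Thus Alice has to forbid some legal moves. One could try to fix her restrictions in advance, by choosing a partition matroid whose independent sets are independent in $M$. Bérczi, Schwarcz and Yamaguchi \cite{BeScYa21} conjectured that classes of size $2\chi(M)$ are enough for that. It was later shown that no constant multiple of $\chi(M)$ suffices \cite{AbKaKlOv23,LeMoPr22}. We prove that adaptive restrictions lose nothing.

\begin{theorem}\emph{(Forbidding Theorem)}\label{TheoremForbidding}
Let $M$ be a matroid and let $w,\ell:E\rightarrow\N$ satisfy
\begin{equation}
\ell(B)\geq w(A)\text{ for every }A\subset E\text{ and every basis }B\text{ of }M\vert_A.\tag{$\clubsuit$}
\end{equation}
Then Alice controls $M$ with parameters $w,\ell$. In particular, every loopless matroid is controlled with $w\equiv 1$ and $\ell\equiv\chi(M)$.
\end{theorem}

Splitting a game into the restriction to a tight set and the contraction of that set is the step which Lasoń used for indicated coloring \cite{La14,La15}. There the coloring side chooses the order of elements, and tightness refers to the inequality of Theorem \ref{TheoremUnion}. Here Bob chooses both elements and colors, and we split along the tight sets of a different function.

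\begin{proof}
Alice maintains a \emph{state}. It consists of a rank function $r$, a rank function $r_c$ for each color $c$, and a function $\rho:\mathcal{P}(E)\rightarrow\Z$ with $\rho(\emptyset)=0$. The \emph{slack} of a set $A\subset E$ is
$$s(A)=\rho(A)-\sum_{c}\big(r(A)-r_c(A)\big)-u(A).$$
A state is \emph{good} if it satisfies the following conditions:
\begin{enumerate}
\item[(a)] each $r_c$ is a quotient of $r$, and $r_c=r$ if color $c$ has not been used (so the above sum is finite),
\item[(b)] $\rho(A\cup e)-\rho(A)\leq\ell(e)\big(r(A\cup e)-r(A)\big)$ for all $A$ and $e\notin A$,
\item[(c)] elements of $I_c$ are loops for $r_c$, and $I_c\cup J$ is independent in $M$ whenever $J$ is independent for $r_c$,
\item[(d)] $s(A)\geq 0$ for all $A\subset E$.
\end{enumerate}

At the beginning let $r$ and all $r_c$ be the rank function of $M$, and let $\rho(A)$ be the minimum of $\ell(B)$ over all bases $B$ of $M\vert_A$. Conditions (a) and (c) are clear, and (d) is exactly $(\clubsuit)$. To check (b) take a basis $B$ attaining $\rho(A)$. If $A$ spans $e$, then $B$ is a basis of $A\cup e$. Otherwise $B\cup e$ is one.

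Alice forbids the colors
$$F(e)=\{c:r_c(e)=0\}.$$
She will change the functions $r_c$ only by refinements and contractions. By Lemma \ref{LemmaOperations}$(3)$ they can only decrease, so the sets $F(e)$ can only grow.

\begin{lemma}\label{LemmaSingleton}
In a good state all sets $I_c$ are independent in $M$, and both conditions from the definition of control hold.
\end{lemma}

\begin{proof}
Independence and the first condition follow from (c). Suppose $u(e)\geq 1$. By (d), and by (b) applied to $A=\emptyset$, we have
$$0\leq s(e)\leq\ell(e)r(e)-\sum_c\big(r(e)-r_c(e)\big)-u(e).$$
By (a) the terms of the sum are nonnegative, so $r(e)=0$ is impossible. Hence $r(e)=1$, the sum equals $\vert F(e)\vert$, and we get $\vert F(e)\vert\leq\ell(e)-u(e)$.
\end{proof}

Call a set $X$ \emph{tight} if $s(X)=0$. To refine a state along $X$ means to replace $r$, $\rho$ and every $r_c$ by $r^X$, $\rho^X$ and $r_c^X$.

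\begin{lemma}\label{LemmaRefinement}
The refinement of a good state along a tight set is good.
\end{lemma}

\begin{proof}
We use the parts of Lemma \ref{LemmaOperations}. Condition (a) follows from $(4)$. Condition (b) follows from $(2)$, because the same set $A'$ serves for $\rho$ and for $r$. Condition (c) follows from $(3)$, as loops remain loops and no new independent sets appear. By $(1)$ the new slack is $s^X$, and
$$s^X(A)=s(A\cap X)+s(A\cup X)-s(X)=s(A\cap X)+s(A\cup X)\geq 0.\qedhere$$
\end{proof}

We say that a good state is \emph{reduced} if for every tight set $X$, every $e\notin X$ and every color $c$ with $r_c(e)=1$ we have
\begin{equation}
r_c(X\cup e)=r_c(X)+1.\tag{$\heartsuit$}
\end{equation}
On her turn Alice makes the state reduced. As long as some $X,e,c$ violate $(\heartsuit)$, she refines along $X$. By Lemma \ref{LemmaOperations}$(3)$ this turns $e$ into a loop for $r_c$. The functions of all unused colors are equal to $r$, so only finitely many rank functions are involved. Each step creates a new loop in one of them and destroys none. Therefore the procedure stops, and by Lemma \ref{LemmaRefinement} the resulting state is good.

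\begin{lemma}\label{LemmaMove}
Suppose that the state is reduced and Bob gives to $e$ a color $c\notin F(e)$. Then replacing $r_c$ by $r_c/e$ yields a good state.
\end{lemma}

\begin{proof}
We have $r_c(e)=1$. Condition (a) follows from Lemma \ref{LemmaOperations}$(4)$, and (b) is not affected. The element $e$ becomes a loop for the new $r_c$, so (c) follows from Lemma \ref{LemmaOperations}$(3)$ and $(5)$. It remains to bound the new slack $s'(A)$. There are two possibilities.

\begin{case}
The set $A$ contains $e$.
\end{case}

Both $r_c(A)$ and $u(A)$ drop by one, so $s'(A)=s(A)\geq 0$.

\begin{case}
The set $A$ does not contain $e$.
\end{case}

Now $u(A)$ does not change, and in terms of the old function $r_c$ we have
$$s'(A)=s(A)-1+\big(r_c(A\cup e)-r_c(A)\big).$$
If $s(A)\geq 1$, this is nonnegative. Otherwise $A$ is tight, since the slack is an integer, and $(\heartsuit)$ gives $s'(A)=0$.
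\end{proof}

Thus Alice keeps the state good throughout the play, and by Lemma \ref{LemmaSingleton} she controls $M$. For the last part of the assertion observe that a set $A$ with a basis $B$ is covered by $\chi(M)$ independent sets, each having at most $\vert B\vert$ elements of $A$. So $(\clubsuit)$ holds for $w\equiv 1$ and $\ell\equiv\chi(M)$.
\end{proof}

Notice that for $\ell\equiv k$ the function $r$ enters the slack with a negative coefficient once more than $k$ colors are in use. Hence we cannot rely on submodularity of the slack, nor uncross tight sets. The proof only needs the slack to be a linear combination of functions which are refined together.

The form of the slack is suggested by linear algebra. For vectors $v_e$ one can represent the pair $(e,c)$ by $v_e\otimes(1,c,\dots,c^{k-1})$ and count dimensions (tensor products are applied to coloring intersections in \cite{Tensor26}). This is not available for all matroids, as the Vámos matroid has no tensor product with $U_{2,3}$ \cite{LV81}.

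\section{Lists Revealed in Any Order}\label{SectionAnyOrder}

In this Section the coloring is done by Alice. Both players know matroids $M_1,\dots,M_m$ on $E$ and functions $w,\ell:E\rightarrow\N$. All lists are initially empty. In each round Bob picks an element $e$ whose list has fewer than $\ell(e)$ colors, and adds to this list a color $c$ not yet on it. Alice either gives $c$ to $e$ at once, or refuses it for good. Her coloring has to stay proper. She wins if every $e$ has $w(e)$ colors by the time its list is full.

We call this the \emph{free game}. Let $\chfree(M_1\cap\dots\cap M_m)$ be the least constant $\ell$ for which Alice wins it with $w\equiv 1$. In the game of Schauz \cite{Sc09} (see also \cite{Zh09}) Bob adds a new color to many lists simultaneously. Alice can process such a move one element at a time, and she can do the same with lists given in advance. So, denoting the parameter of that game by $\chon$, we have
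$$\chi\leq\ch\leq\chon\leq\chfree.$$
The free game also covers elements arriving one by one with their whole lists.

\begin{theorem}\emph{(On-line Coloring of Intersections)}\label{TheoremFree}
Let $M_1,\dots,M_m$ be loopless matroids on $E$. Suppose that $w$ and $\ell_i$ satisfy $(\clubsuit)$ in $M_i$ for each $i$. Then Alice wins the free game with weight $w$ and list sizes
$$\ell(e)=w(e)+\sum_{i=1}^m\big(\ell_i(e)-w(e)\big).$$
\end{theorem}

\begin{proof}
Alice runs the strategy of Theorem \ref{TheoremForbidding} for each matroid separately. Let $F_i(e)$ be the set of colors forbidden at $e$ in the game on $M_i$. When Bob offers $c$ to $e$, she accepts if and only if $u(e)\geq 1$ and $c\notin F_1(e)\cup\dots\cup F_m(e)$. An accepted offer is a legal move of the opponent in all $m$ auxiliary games, and she records it there. Hence her coloring is proper.

Suppose that at some moment $e$ has only $j<w(e)$ colors. Every color refused at $e$ so far was in some $F_i(e)$, and it is still there. Each set $F_i(e)$ contains the $j$ colors of $e$, so it contains at most
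$$\ell_i(e)-u(e)-j=\ell_i(e)-w(e)$$
other colors. Therefore the list of $e$ has at most $j+\sum_i(\ell_i(e)-w(e))<\ell(e)$ colors, and it is not full.
\end{proof}

Taking $w\equiv 1$ and $\ell_i\equiv\chi(M_i)$ we get the announced bound.

\begin{corollary}\label{CorollaryGreedy}
For all loopless matroids $M_1,\dots,M_m$ on the same ground set
$$\chfree(M_1\cap\dots\cap M_m)\leq 1+\sum_{i=1}^m\big(\chi(M_i)-1\big).$$
In particular $\chfree(M)=\chi(M)$ for every loopless matroid $M$.
\end{corollary}

In fact an element pays only for the matroids in which it takes part.

\begin{corollary}
Let $M_i$ be a loopless matroid on a set $E_i\subset E$, for $i=1,\dots,m$. Call a coloring of $E$ proper if its restriction to each $E_i$ is proper for $M_i$. Then Alice wins the free game with list sizes $1+\sum_{i:e\in E_i}(\chi(M_i)-1)$.
\end{corollary}

\begin{proof}
Extend $M_i$ to $E$ by coloops. Put $\ell_i\equiv\chi(M_i)$ on $E_i$ and $\ell_i\equiv 1$ elsewhere. A basis of a set $A$ contains all of $A\setminus E_i$, so $(\clubsuit)$ holds for $w\equiv 1$, and Theorem \ref{TheoremFree} applies.
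\end{proof}

For instance, an edge of a graph $G$ on the vertex set $E$ is a matroid of rank one on its two ends. So lists of size $\chi(M)+\deg_G(e)$ suffice for an on-line coloring whose classes are independent both in $M$ and in $G$.

We turn to the lower bound.

\begin{theorem}\label{TheoremLowerBound}
For all positive integers $k_1,\dots,k_m$ there are partition matroids $M_1,\dots,M_m$ with $\chi(M_i)=k_i$ and
$$\chfree(M_1\cap\dots\cap M_m)=1+\sum_{i=1}^m(k_i-1).$$
\end{theorem}

\begin{proof}
Let $E$ be a disjoint union of an element $e_0$ and sets $D_i$ of size $k_i-1$. In $M_i$ let $D_i\cup e_0$ be a parallel class, and let all other elements be coloops. Put $D=\sum_i(k_i-1)$, and suppose that lists have size at most $D$. Bob first fills the lists of the $D$ elements other than $e_0$, using pairwise disjoint sets of colors. Unless Alice has already lost, these elements get $D$ distinct colors, none of which is legal for $e_0$. Bob fills the list of $e_0$ with these colors and wins. The opposite inequality is Corollary \ref{CorollaryGreedy}.
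\end{proof}

Let us compare $(\clubsuit)$ with the known condition for one matroid. Lasoń and Lubawski \cite{LaLu17} (see also \cite{La15}) proved that Alice wins the game of Schauz if and only if $\sum_{i\geq 1}r(\{e\in A:\ell(e)\geq i\})\geq w(A)$ for all $A$. The left side is the $\ell$-weight of a \emph{heaviest} basis of $A$, while $(\clubsuit)$ asks the same of a \emph{lightest} one. The two agree for constant $\ell$, but in general the games differ.

\begin{example}
Let $e,f$ be parallel elements with $\ell(e)=1$ and $\ell(f)=2$. Alice wins the game of Schauz. In the free game Bob waits until $f$ is colored, and offers the same color to $e$.
\end{example}

Clearly it is enough that $(\clubsuit)$ holds in some matroid whose independent sets are independent in $M$.

\begin{question}
Suppose that Alice wins the free game on $M$ with parameters $w,\ell$. Does such a matroid always exist?
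\end{question}

\section{Colors Revealed in Order}\label{SectionInOrder}

The strategy of Section \ref{SectionForbidding} has to find tight sets of the slack, and we do not know how to do this quickly. In this Section we assume that Bob never returns to an earlier color, as in the game of Schauz. Then a different strategy can be used, based on the Matroid Union Theorem. For lists known in advance a polynomial algorithm with the same bound is due to \cite{List26}, so our claim here concerns only the on-line guarantee.

\begin{theorem}\label{TheoremEfficient}
Let $M_1,\dots,M_m$ be loopless matroids given by independence oracles. Suppose that in the free game with $w\equiv 1$ Bob offers colors in nondecreasing order. Then Alice wins with lists of size $(\star)$, computing each answer in time polynomial in $\vert E\vert$ and $m$.
\end{theorem}

\begin{proof}
Each matroid will approve or veto the offers made to uncolored elements, and Alice accepts an offer if all of them approve. We describe the rule for one matroid $M$, with $k=\chi(M)$ and rank function $r_M$. It is enough to show that $M$ vetoes each element at most $k-1$ times, and that the color classes are independent in $M$.

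Let $U$ be the set of uncolored elements. Alice keeps a rank function $r\leq r_M$ and its quotients $r_1,\dots,r_k$, all initially equal to $r_M$, such that
\begin{equation}
t(A):=r_1(A)+\dots+r_k(A)-\vert A\vert\geq 0\text{ for every }A\subset U.\tag{$\spadesuit$}
\end{equation}
When Bob starts a new color, she records the \emph{level} of each $e\in U$. It is the least $j$ with $r_j(e)=1$, and it exists by $(\spadesuit)$. Levels are not updated until the next color starts.

Suppose that the current color is offered to $e\in U$ of level $j$. If $r_j(e)=0$ by now, then $M$ vetoes. Otherwise Alice checks whether $(\spadesuit)$ would hold for $U\setminus e$ after replacing $r_j$ by $r_j/e$. If so, then $M$ approves, and this replacement is made in case the offer is accepted. By Lemma \ref{LemmaOperations}$(4)$ the new $r_j$ is a quotient of $r$. If not, then there is a set $X\subset U\setminus e$ with
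$$t(X)-1+r_j(X\cup e)-r_j(X)<0.$$
Hence $t(X)=0$ and $r_j(X\cup e)=r_j(X)$. Now $M$ vetoes, and Alice refines $r,r_1,\dots,r_k$ along $X$. By Lemma \ref{LemmaOperations} we still have $r\leq r_M$ and $k$ quotients of $r$, and $e$ becomes a loop for $r_j$. Condition $(\spadesuit)$ is preserved, since $t^X(A)=t(A\cap X)+t(A\cup X)$.

Loops never disappear. So after a veto the element $e$ is a loop for $r_1,\dots,r_j$, and its level for all later colors exceeds $j$. Since levels are at most $k$, there are at most $k-1$ vetoes at $e$.

Fix a color, and let $r,r_1,\dots,r_k$ denote the functions at the moment when this color starts. Let $J_j$ be the set of elements of level $j$ which receive it. They are contracted one after another in the $j$-th function, each when it is not a loop, and between the contractions this function can only decrease. By Lemma \ref{LemmaOperations}$(5)$, applied backwards, $J_j$ is independent for $r_j$. The set $L_j=J_{j+1}\cup\dots\cup J_k$ consists of loops for $r_j$. As $r_j$ is a quotient of $r$, we get
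$$r(J_j\cup L_j)-r(L_j)\geq r_j(J_j\cup L_j)-r_j(L_j)=\vert J_j\vert.$$
Summing over $j$ shows that the color class $J_1\cup\dots\cup J_k$ is independent for $r$, and therefore in $M$.

It remains to bound the running time. The function $r$ is needed only in the analysis. Each $r_j$ can be stored as a partition of $E$ into blocks $P$, together with sets $C_P\subset E$, so that
$$r_j(A)=\sum_P\big(r_M((A\cap P)\cup C_P)-r_M(C_P)\big).$$
Contracting $e\in P$ adds $e$ to $C_P$. Refining along $X$ splits $P$ into $P\cap X$ with the set $C_P$, and $P\setminus X$ with the set $C_P\cup(P\cap X)$. Empty blocks are dropped. Thus $r_j$ is evaluated in polynomial time. The number $k$, the result of the check and the set $X$ are provided by Theorem \ref{TheoremUnion}.
\end{proof}

The bound $(\star)$ cannot be lowered in general for this game either, since it is attained already by ordinary colorings.

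\begin{example}
Let $E$ be an affine space of dimension $n$ over a field with $k$ elements. Each of the $m=(k^n-1)/(k-1)$ directions splits $E$ into lines, and so defines a partition matroid with chromatic number $k$. Any two points are parallel in one of these matroids. Hence their intersection needs $k^n=1+m(k-1)$ colors.
\end{example}

For two matroids the situation is less clear. The strategy of Bob from Theorem \ref{TheoremLowerBound} reuses old colors, so it is not available here. For two partition matroids $\max_i\chi(M_i)$ suffices, by the kernel argument of Galvin \cite{Ga95} (cf. \cite{Sc09}), while in general $\ch$ may exceed $\chi$ \cite{Ga26}. If $\chi(M_2)=2$, then Corollary \ref{CorollaryGreedy} gives $\chi(M_1)+1$, which is the value conjectured for ordinary colorings.

\begin{question}
Is it true that $\chon(M_1\cap M_2)\leq\max_i\chi(M_i)+1$ for all pairs of loopless matroids?
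\end{question}

\section{Off-line Consequences}

Throughout this Section $M_1,\dots,M_m$ are loopless matroids on $E$, and $D=\sum_i(\chi(M_i)-1)$. In the proof of Theorem \ref{TheoremFree} the $m$ auxiliary games do not communicate, so they need not even agree on the names of colors. This gives an analog of the correspondence coloring of Dvořák and Postle \cite{DvPo18}.

\begin{corollary}\emph{(Correspondence Coloring)}\label{CorollaryCorrespondence}
Let each $e\in E$ have a set $L(e)$ of $m$-tuples of colors, any two of which differ in every coordinate. Suppose that $\vert L(e)\vert>D$ for all $e$. Then there are at least $\prod_{e\in E}(\vert L(e)\vert-D)$ ways of choosing one tuple from each $L(e)$ so that, for every $i$, the $i$-th coordinates form a proper coloring of $M_i$.
\end{corollary}

\begin{proof}
Run the strategies of Theorem \ref{TheoremForbidding} with $w\equiv 1$ and $\ell\equiv\chi(M_i)$, and go through the elements in a fixed order. When we reach $e$, each color of $F_i(e)$ is the $i$-th coordinate of at most one tuple of $L(e)$. So at least $\vert L(e)\vert-D$ tuples $(c_1,\dots,c_m)$ have $c_i\notin F_i(e)$ for all $i$. Choose any of them, and play $c_i$ at $e$ in the $i$-th game. Every sequence of such choices gives a solution, and distinct sequences give distinct solutions.
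\end{proof}

Constant tuples show that there are at least $(\ell-D)^{\vert E\vert}$ proper colorings from any lists of size $\ell>D$. For another instance take an abelian group $G$ of order at least $\chi(M_1)+\chi(M_2)-1$, and any function $a:E\rightarrow G$. The tuples $(g,g+a(e))$ yield a proper coloring $c:E\rightarrow G$ of $M_1$ such that $c+a$ is a proper coloring of $M_2$.

We also get a matroid version of the palette sparsification of Assadi, Chen and Khanna \cite{AsChKh19}, in the easy range where the palette has room to spare.

\begin{corollary}\emph{(Random Lists)}
Let each element draw its list by sampling $t$ colors uniformly and independently from a palette of $q>D$ colors. Then $M_1\cap\dots\cap M_m$ is colorable from these lists with probability at least $1-\vert E\vert(D/q)^t$.
\end{corollary}

\begin{proof}
Proceed as before, but draw the list of $e$ only when $e$ is reached. At that moment at most $D$ colors are forbidden at $e$, and they do not depend on its list. So the procedure gets stuck at $e$ with probability at most $(D/q)^t$.
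\end{proof}

The colorings in both corollaries come from the strategy of Section \ref{SectionForbidding}. This brings us to our last question.

\begin{question}
Can Alice control every loopless matroid $M$, with $w\equiv 1$ and $\ell\equiv\chi(M)$, in polynomial time?
\end{question}

\begin{thebibliography}{99}

\bibitem{AbKaKlOv23} D. Abdolazimi, A. Karlin, N. Klein, S. Oveis Gharan, Matroid partition property and the secretary problem, Proc. ITCS 2023.

\bibitem{AhBe06} R. Aharoni, E. Berger, The intersection of a matroid and a simplicial complex, Trans. Amer. Math. Soc. 358 (2006), 4895--4917.

\bibitem{AhBeGuKo25} R. Aharoni, E. Berger, H. Guo, D. Kotlar, Coloring, list coloring, and fractional coloring in intersections of matroids, Combinatorica 45 (2025), article 46.

\bibitem{AhBeJoKoZi26} R. Aharoni, E. Berger, A. Joó, D. Kotlar, R. Ziv, preprint (2026), as quoted in \cite{List26}. See also: The chromatic number of the intersection of matroids, arXiv:2612.35205.

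\bibitem{AhBeZi12} R. Aharoni, E. Berger, R. Ziv, The edge covering number of the intersection of two matroids, Discrete Math. 312 (2012), 81--85.

\bibitem{ArMoPrSwZl26} S. Arndt, B. Moseley, K. Pruhs, C. Swamy, M. Zlatin, Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture, arXiv:2604.03735.

\bibitem{ArMoPrZl25} S. Arndt, B. Moseley, K. Pruhs, M. Zlatin, Efficiently coloring the intersection of a general matroid and combinatorial matroids, arXiv:2508.19473.

\bibitem{AsChKh19} S. Assadi, Y. Chen, S. Khanna, Sublinear algorithms for $(\Delta+1)$ vertex coloring, Proc. SODA 2019.

\bibitem{BeScYa21} K. Bérczi, T. Schwarcz, Y. Yamaguchi, List coloring of two matroids through reduction to partition matroids, SIAM J. Discrete Math. 35 (2021), 2192--2209.

\bibitem{BeGu25} E. Berger, H. Guo, Coloring the intersection of two matroids, arXiv:2407.09160.

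\bibitem{DvPo18} Z. Dvořák, L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018), 38--54.

\bibitem{Ed65} J. Edmonds, Minimum partition of a matroid into independent subsets, J. Res. Nat. Bur. Standards Sect. B 69B (1965), 67--72.

\bibitem{Ga95} F. Galvin, The list chromatic index of a bipartite multigraph, J. Combin. Theory Ser. B 63 (1995), 153--158.

\bibitem{Ga26} B. Garami, A note on the list chromatic number of two matroids, arXiv:2610.07318.

\bibitem{LV81} M. Las Vergnas, On products of matroids, Discrete Math. 36 (1981), 49--55.

\bibitem{La14} M. Lasoń, Indicated coloring of matroids, Discrete Appl. Math. 179 (2014), 241--243.

\bibitem{La15} M. Lasoń, Coloring games and algebraic problems on matroids, Ph.D. thesis, Jagiellonian University, arXiv:1501.00224.

\bibitem{LaLu17} M. Lasoń, W. Lubawski, On-line list coloring of matroids, arXiv:1302.2338.

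\bibitem{LeMoPr22} M. Leichter, B. Moseley, K. Pruhs, On the impossibility of decomposing binary matroids, Oper. Res. Lett. 50 (2022), 623--625.

\bibitem{LiOlSwZe20} A. Linhares, N. Olver, C. Swamy, R. Zenklusen, Approximate multi-matroid intersection via iterative refinement, Math. Program. 183 (2020), 397--418.

\bibitem{Ox92} J. Oxley, Matroid Theory, Oxford University Press, 1992.

\bibitem{Sc09} U. Schauz, Mr. Paint and Mrs. Correct, Electron. J. Combin. 16 (2009), R77.

\bibitem{Sch03} A. Schrijver, Combinatorial Optimization: Polyhedra and Efficiency, Springer, 2003.

\bibitem{Se98} P. Seymour, A note on list arboricity, J. Combin. Theory Ser. B 72 (1998), 150--151.

\bibitem{Zh09} X. Zhu, On-line list colouring of graphs, Electron. J. Combin. 16 (2009), R127.

\bibitem{List26} A simple polynomial-time list coloring algorithm for intersection of matroids, preprint, arXiv:2612.48690.

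\bibitem{Tensor26} Improved guarantees for matroid-intersection coloring using tensor products, preprint, arXiv:2612.37264.

\end{thebibliography}

\end{document}
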